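\documentclass[11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp Riesz inequalities in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $u+iv$ belong to the Bergman space of the upper half-plane with weight $y^\alpha$, $\alpha>-1$. For $p\ge\alpha+2$ we find the best constant in the conjugate-function inequality $\norm v_p\le C\norm u_p$. In the unweighted case, for every $p\ge2$, it equals
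\[
 \left(\int_0^{\pi/p}\cos^pt\,dt\Big/\int_0^{\pi/p}\sin^pt\,dt\right)^{1/p}.
\]
The same constant is optimal in the unit disk after a correction involving finitely many Taylor coefficients. For area measure and large $p$, it is enough that the function vanish at the origin. The proof rests on an integral identity with nonnegative terms, whose coefficient is obtained from an angular minimization and a two-sided trigonometric comparison.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Hp=\{x+iy:y>0\}$. For $\alpha>-1$ put
\[
 \norm f_{p,\alpha}=\left(\int_\Hp|f|^py^\alpha\,dx\,dy\right)^{1/p},
\]
and let $A^p_\alpha(\Hp)$ be the space of holomorphic functions for which this norm is finite. On the unit disk $\D$ we use the measure $(1-|\zeta|^2)^\alpha dA$, the same symbol for the norm, and the notation $A^p_\alpha(\D)$. The real and imaginary parts of a holomorphic function are always denoted by $u$ and $v$.

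In Hardy spaces the sharp relations between $u$ and $v$ are classical. The best constant in the inequality of M.~Riesz is $\cot(\pi/2p^*)$, where $p^*=\max\{p,p/(p-1)\}$, by the theorem of Pichorides \cite{P} and Cole (see \cite{G}). Verbitsky \cite{V} and Ess\'en \cite{E} compared $u$ with $u+iv$. Hollenbeck and Verbitsky \cite{HV} computed the norm of the Riesz projection, and Hollenbeck, Kalton and Verbitsky \cite{HKV} treated $au+bv$. Sharp versions for harmonic mappings are due to Kalaj \cite{K} and, with a weight on the coanalytic part, to Kalaj and Gjokaj \cite{KG}.

The inequality for area integrals goes back to Hardy and Littlewood \cite{HL}. We refer to Ramey and Yi \cite{RY} for half-spaces and to Halder and Kumar \cite{HK} for recent work on weighted spaces. Integration over horizontal lines or circles gives the upper bound $\cot(\pi/2p^*)$. A subharmonic minorant cannot improve on this bound, since it proves the inequality on each line separately. As far as we know, the best constant for area integrals has not been determined for any $p\ne2$.

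We determine it here for $p\ge\alpha+2$. Write
\[
 \nu=\alpha+2>1,\qquad \lambda=\frac p\nu,
\]
and, for a continuous $\pi$-periodic function $\phi$, define
\begin{equation}\label{eq:average}
 \A\phi(\theta)=
 \frac{\int_{-\pi/2}^{\pi/2}\phi(\theta+\beta/\lambda)\cos^\alpha\beta\,d\beta}
      {\int_{-\pi/2}^{\pi/2}\cos^\alpha\beta\,d\beta}.
\end{equation}
Let $m_-$ be the smaller and $m_+$ the larger of the numbers $\A(|\cos|^p)(0)$ and $\A(|\sin|^p)(0)$, and set
\[
 C_{p,\alpha}=(m_+/m_-)^{1/p}.
\]

\begin{mainthm}[Sharp inequalities in the half-plane]\label{thm:main}
Let $\alpha>-1$, $p\ge\alpha+2$ and $g=u+iv\in A^p_\alpha(\Hp)$. Then
\begin{equation}\label{eq:two-sided}
 m_-\norm g_{p,\alpha}^p\le\norm u_{p,\alpha}^p\le m_+\norm g_{p,\alpha}^p
\end{equation}
and
\begin{equation}\label{eq:riesz}
 \norm v_{p,\alpha}\le C_{p,\alpha}\norm u_{p,\alpha}.
\end{equation}
More generally, for real $a$ and $b$,
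\begin{equation}\label{eq:ab}
 \norm{au+bv}_{p,\alpha}^p\le
 \max_{\theta\in\R}\frac{\A(|a\cos+b\sin|^p)(\theta)}{\A(|\cos|^p)(\theta)}\,
 \norm u_{p,\alpha}^p.
\end{equation}
All these constants are best possible.
\end{mainthm}

\begin{corollary}[Area measure]
For $p\ge2$, the best constant in $\norm v_{L^p(\Hp)}\le C\norm u_{L^p(\Hp)}$ on $A^p_0(\Hp)$ is
\[
 C_{p,0}=\left(\frac{\int_0^{\pi/p}\cos^pt\,dt}{\int_0^{\pi/p}\sin^pt\,dt}\right)^{1/p}.
\]
\end{corollary}

For example, $C_{4,0}^4=(3\pi+8)/(3\pi-8)$. Thus $C_{4,0}\approx1.870$, while the Hardy-space constant is $1+\sqrt2$. As $p\to\infty$ we have $C_{p,0}\sim p/\pi$, which is half of the Hardy-space value.

In the disk some normalization is needed, as imaginary constants show.

\begin{mainthm}[The unit disk]\label{thm:disk}
Let $\alpha>-1$ and $p\ge\alpha+2$.
\begin{enumerate}
\item There is an integer $n=n(p,\alpha)$ such that \eqref{eq:riesz} holds for every $G=u+iv\in A^p_\alpha(\D)$ with a zero of order at least $n$ at the origin. Consequently, for all $G\in A^p_\alpha(\D)$,
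\begin{equation}\label{eq:corrected}
 \norm v_{p,\alpha}\le C_{p,\alpha}\norm u_{p,\alpha}+K_{p,\alpha}\sum_{j<n}|G^{(j)}(0)|.
\end{equation}
\item There is an absolute constant $p_0$ such that one can take $n=1$ when $\alpha=0$ and $p\ge p_0$.
\item Whatever the choice of $n$, the constant $C_{p,\alpha}$ cannot be lowered.
\end{enumerate}
\end{mainthm}

Two cases remain open. For $p<\alpha+2$ we obtain only an explicit upper bound; see Section~\ref{sec:below}. In the disk, we do not know whether $n=1$ always suffices.

The upper bounds come from a single principle. Call a real $\pi$-periodic function $\phi$ \emph{simple} if $\phi$ and $\phi'$ are absolutely continuous and a period splits into two intervals on which
\[
 h=\phi''+p^2\phi
\]
is, respectively, positive a.e.\ and negative a.e. We write $\Phi(w)=|w|^p\phi(\arg w)$, so that $\Delta\Phi=|w|^{p-2}h(\arg w)$.

\begin{mainthm}[Reduction to angular averages]\label{thm:principle}
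Let $p\ge\alpha+2$, and let $\phi$ be simple with $\min\A\phi=0$. Then
\[
 \int_\Hp\Phi(g)\,y^\alpha\,dx\,dy\ge0\qquad\text{for all }g\in A^p_\alpha(\Hp).
\]
\end{mainthm}

Like Kalaj and Gjokaj \cite{KG}, we seek an explicit minorant, and our scalar step resembles theirs. They minimize a homogeneous obstacle in the angle, and pass from contact at one point to a global inequality by applying variation of constants for $y''=y$ on both sides of that point. Here a minimization is applied to \eqref{eq:average} and yields two vanishing moments. A two-sided comparison for $k''=-\lambda^2k$ turns these moments into a positive function. That function is the coefficient of a square in $g$ and $yg'$, and the obstacle exceeds the square by a nonnegative term and a term with integral zero. The last of these takes the place of the plurisubharmonic minorant. The passage to the disk follows an idea familiar from Hardy's inequality \cite{BM}: a remainder term absorbs the curvature of the boundary.

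Section~\ref{sec:scalar} contains the two scalar lemmas. The integral identity and the upper bounds in the half-plane are in Section~\ref{sec:identity}, and the disk is treated in Section~\ref{sec:disk}. Section~\ref{sec:sharp} deals with sharpness, the Hardy-space limit and the range $p<\alpha+2$.

\section{A trigonometric support construction}\label{sec:scalar}

From now on we abbreviate
\[
 c=\cos\lambda\vartheta,\qquad t_\lambda=\tan\lambda\vartheta .
\]

\subsection{Angular minimization}
Let $\chi=c^\nu$ for $|\vartheta|<\pi/(2\lambda)$ and $\chi=0$ elsewhere. Since $\nu>1$, both $\chi$ and $\chi'$ are absolutely continuous, and $\chi''+p^2\chi=\nu(\nu-1)\lambda^2c^\alpha$ inside the support. Two integrations by parts give
\begin{equation}\label{eq:Psi}
 \Psi(\theta):=\int_\R\chi(\vartheta-\theta)h(\vartheta)\,d\vartheta=K\,\A\phi(\theta),
\end{equation}
where $K>0$ depends only on $p$ and $\alpha$.

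\begin{lemma}[Contact conditions]\label{lem:contact}
Let $\lambda\ge1$ and $I=(-\frac\pi{2\lambda},\frac\pi{2\lambda})$. Suppose that $\phi$ is simple, $\A\phi\ge0$ and $\A\phi(0)=0$. Then
\begin{equation}\label{eq:moments}
 \int_Ic^{\nu-1}h\cos\lambda\vartheta\,d\vartheta
 =\int_Ic^{\nu-1}h\sin\lambda\vartheta\,d\vartheta=0.
\end{equation}
Moreover, there are points $\vartheta_1<\vartheta_2$ in $I$ such that $h<0$ a.e.\ on $(\vartheta_1,\vartheta_2)$ and $h>0$ a.e.\ on $(\vartheta_2,\vartheta_1+\pi)$.
\end{lemma}

\begin{proof}
The function $\Psi$ is $C^1$ and has a zero minimum at the origin. The equations $\Psi(0)=\Psi'(0)=0$ are \eqref{eq:moments}.

Suppose that $h$ changes sign at most once in $I$. Let $s$ be the point where it does so, or an endpoint of $I$ if there is none. Then $h(\vartheta)\sin\lambda(\vartheta-s)$ has a fixed strict sign a.e.\ in $I$, contrary to \eqref{eq:moments}. Since $|I|\le\pi$, there are therefore exactly two sign changes $\vartheta_1<\vartheta_2$ in $I$, and $\overline I\subset(\vartheta_2-\pi,\vartheta_1+\pi)$.

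Assume that $h>0$ on $(\vartheta_1,\vartheta_2)$. Then $h<0$ on the rest of $(\vartheta_2-\pi,\vartheta_1+\pi)$. For small $\theta\ne0$, this last interval contains the support of $\chi(\cdot-\theta)$, and on $I$ we have
\[
 \chi(\vartheta-\theta)=c^\nu F(t_\lambda),\qquad
 F(t)=(\cos\lambda\theta+t\sin\lambda\theta)_+^\nu.
\]
The function $F$ is convex, and it is strictly convex between $\tan\lambda\vartheta_1$ and $\tan\lambda\vartheta_2$. Let $F_0$ be the affine function that agrees with $F$ at these two points. By \eqref{eq:moments},
\[
 \Psi(\theta)\le\int_Ic^\nu h\,(F-F_0)(t_\lambda)\,d\vartheta<0.
\]
This contradicts $\A\phi\ge0$.
\end{proof}

\subsection{Two-sided comparison}

\begin{lemma}[The positive coefficient]\label{lem:coefficient}
Let $\lambda>0$ and $I=(-\ell,\ell)$, where $\ell\le\pi/(2\lambda)$. Suppose that $h\in L^1(I)$ satisfies \eqref{eq:moments}, is negative a.e.\ on an interval $(\vartheta_1,\vartheta_2)$ with endpoints in $I$, and is positive a.e.\ on the rest of $I$. Then there is a function $d>0$ on $I$ such that
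\begin{equation}\label{eq:ode}
 d''+p^2d+\nu(\nu-1)\lambda^2(c^{-2}-2)d-2(\nu-1)\lambda(t_\lambda d)'=h .
\end{equation}
The functions $d$, $d'$ and $t_\lambda d$ are absolutely continuous on $\overline I$ and vanish at $\pm\ell$, and $c^{-2}d\in L^1(I)$.
\end{lemma}

\begin{proof}
Put $f=c^{\nu-1}h$. By \eqref{eq:moments}, the formulas
\begin{equation}\label{eq:k}
 k(\vartheta)=\frac1\lambda\int_{-\ell}^\vartheta\sin\lambda(\vartheta-s)f(s)\,ds
 =\frac1\lambda\int_\vartheta^\ell\sin\lambda(s-\vartheta)f(s)\,ds
\end{equation}
define the same solution of $k''+\lambda^2k=f$. The first shows that $k>0$ on $(-\ell,\vartheta_1]$, and the second that $k>0$ on $[\vartheta_2,\ell)$. Between $\vartheta_1$ and $\vartheta_2$ we have
\[
 \bigl(c^2(k/c)'\bigr)'=cf<0,
\]
so $k/c$ is a concave function of $t_\lambda$ there. Hence $k>0$ on all of $I$.

Define $d=c^{1-\nu}k$. Differentiating $k=c^{\nu-1}d$ twice gives
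\[
 h=c^{1-\nu}(k''+\lambda^2k)
 =d''-2(\nu-1)\lambda t_\lambda d'+\lambda^2(\nu-2)\bigl((\nu-1)c^{-2}-\nu\bigr)d.
\]
Since $p=\nu\lambda$ and $t_\lambda'=\lambda c^{-2}$, this is \eqref{eq:ode}.

The assertions about the endpoints are clear when $\ell<\pi/(2\lambda)$. Otherwise let $\delta=\ell-\vartheta$ be small, so that $c\asymp\delta$, and put
\[
 H(\delta)=\int_0^\delta s^{\nu-1}|h(\ell-s)|\,ds.
\]
By \eqref{eq:k}, $k=O(\delta H)$ and $k'=O(H)$. Thus $d/\delta$ and $d'$ are $O(\delta^{1-\nu}H)=o(1)$, while $c^{-2}d$ and $(t_\lambda d)'$ are $O(\delta^{-\nu}H)$. The last function is integrable by Fubini's theorem, because $\nu>1$. Then $d''$ is integrable by \eqref{eq:ode}. The endpoint $-\ell$ is treated in the same way.
\end{proof}

\section{The integral identity and the upper bounds}\label{sec:identity}

\subsection{Angular densities}
In this section $p>1$. We call $g\not\equiv0$ \emph{admissible} on $\Omega$ in either of the following cases.
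\begin{itemize}
\item $\Omega=\Hp$, the function $g$ is holomorphic near $\overline\Hp$, and $g$ and $g'$ decay at infinity faster than any power of $|z|$.
\item $\Omega=(0,2\pi)\times(0,\infty)$ and $g(z)=G(e^{iz})$, where $G$ is a polynomial with $G(0)=0$.
\end{itemize}
Functions of the first kind are dense in $A^p_\alpha(\Hp)$. Indeed, if $g\in A^p_\alpha(\Hp)$, then $|g|\le Ky^{-1/\lambda}$ and the vertical translates of $g$ converge to $g$ in norm. Hence $g(z+i\varepsilon)\exp(-\varepsilon\sqrt{1-iz})$ is admissible and tends to $g$.

Away from the zeros of $g$, put
\[
 \vartheta=\arg g\in\R/\pi\Z,\qquad
 Z=X+iT=\frac{iyg'}{g}.
\]
Thus $X=y\,\partial_y\log|g|$ and $T=y\,\partial_y\vartheta$. For $\gamma>1$ write
\[
 \av F_\gamma=\int_\Omega F\,|g|^py^{\gamma-2}\,dx\,dy .
\]
Let $M_\gamma$ be the measure on $\R/\pi\Z$ given by $\int e\,M_\gamma=\av{e(\vartheta)|Z|^2}_\gamma$, and let $\mu_\gamma$ be its mass. Formula \eqref{eq:id3} below is a weighted form of the Green identities of Hardy--Stein and Stanton; compare \cite{ESS}.

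\begin{lemma}[Three identities]\label{lem:identities}
Let $g$ be admissible and $\gamma>1$. Then $M_\gamma$ has a Lipschitz density, denoted by the same letter, and
\begin{equation}\label{eq:lip}
 \norm{M_\gamma'}_\infty\le2p^2\mu_\gamma,\qquad
 \norm{M_\gamma}_\infty\le(1+\pi p^2)\mu_\gamma .
\end{equation}
For a $\pi$-periodic function $e$,
\begin{align}
 \av{e(\vartheta)X}_\gamma&=-\frac p\gamma\int e\,M_\gamma
 &&\text{if $e$ is bounded and Borel},\label{eq:id1}\\
 \av{e(\vartheta)T}_\gamma&=-\frac1\gamma\int e'M_\gamma
 &&\text{if $e$ is absolutely continuous},\label{eq:id2}\\
 \gamma(\gamma-1)\av{e(\vartheta)}_\gamma&=\int(e''+p^2e)M_\gamma
 &&\text{if $e$ and $e'$ are absolutely continuous}.\label{eq:id3}
\end{align}
\end{lemma}

\begin{proof}
First let $e$ be smooth. The functions $\log|g|$ and $\vartheta$ are harmonic, and their gradients are orthogonal and have length $|Z|/y$. Therefore
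\begin{align*}
 \operatorname{div}\bigl(y^\gamma|g|^pe\,\nabla\log|g|\bigr)&=(pe|Z|^2+\gamma eX)\,|g|^py^{\gamma-2},\\
 \operatorname{div}\bigl(y^\gamma|g|^pe\,\nabla\vartheta\bigr)&=(e'|Z|^2+\gamma eT)\,|g|^py^{\gamma-2},\\
 \partial_y\bigl(y^{\gamma-1}|g|^pe\bigr)&=\bigl((\gamma-1)e+peX+e'T\bigr)\,|g|^py^{\gamma-2}.
\end{align*}
The three fields vanish for $y=0$, tend to zero at the zeros of $g$ because $p>1$, and decay rapidly at infinity. In the periodic case, the fluxes through the two vertical sides cancel. Also, $\av{1+|Z|}_\gamma<\infty$.

The divergence theorem and monotone convergence, applied to the first line with $e=1$, show that $\mu_\gamma<\infty$. All three right-hand sides are then integrable and have integral zero. The first two give \eqref{eq:id1} and \eqref{eq:id2}. Substituting these into the third gives \eqref{eq:id3}.

By \eqref{eq:id3}, the distribution $M_\gamma''+p^2M_\gamma$ is a positive measure of mass $p^2\mu_\gamma$. So $M_\gamma''$ has total variation at most $2p^2\mu_\gamma$, and \eqref{eq:lip} follows. Formula \eqref{eq:id1} is an identity between finite measures and thus holds for bounded Borel $e$. The other two extend by mollification, since $M_\gamma$ is bounded.
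\end{proof}

\subsection{The identity}
For admissible $g$, put
\[
 D(g)=\int_\Omega\Phi(g)\,y^\alpha\,dx\,dy=\av{\phi(\vartheta)}_\nu .
\]

\begin{lemma}[Decomposition of the obstacle]\label{lem:decomposition}
Let $\phi$ be $\pi$-periodic, with $\phi$ and $\phi'$ absolutely continuous. Suppose that $h$ satisfies the hypotheses of Lemma~\ref{lem:coefficient} on an interval $I$ of length at most $\pi$. Extend $d$ by zero to the complement $I^c$ of $I$ in $\R/\pi\Z$. Where $\vartheta\in I$, set
\[
 E=1+\lambda Z(1-it_\lambda).
\]
Then, for every admissible $g$,
\begin{equation}\label{eq:decomposition}
 \int_IhM_\nu=\nu(\nu-1)\av{d|E|^2}_\nu,\qquad
 D(g)=\av{d|E|^2}_\nu+\frac1{\nu(\nu-1)}\int_{I^c}hM_\nu .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 d|E|^2=d+2\lambda dX+2\lambda t_\lambda d\,T+\lambda^2c^{-2}d\,|Z|^2 .
\]
By the last assertions of Lemma~\ref{lem:coefficient}, Lemma~\ref{lem:identities} applies to each term. Hence
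\[
 \av{d|E|^2}_\nu=\int_I\left(\frac{d''+p^2d}{\nu(\nu-1)}-2\lambda^2d
 -\frac{2\lambda}\nu(t_\lambda d)'+\lambda^2c^{-2}d\right)M_\nu .
\]
By \eqref{eq:ode}, the expression in parentheses equals $h/(\nu(\nu-1))$. This proves the first identity. The second follows from \eqref{eq:id3} with $e=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
After translating $\phi$ and multiplying $g$ by a unimodular constant, we may assume that $\A\phi(0)=0$. By Lemma~\ref{lem:contact}, Lemma~\ref{lem:decomposition} applies and $h>0$ a.e.\ on $I^c$. Thus $D(g)\ge0$ for admissible $g$. Since $D$ is continuous on $A^p_\alpha(\Hp)$, the general case follows by density.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
For $L=a\cos+b\sin$ we have
\begin{equation}\label{eq:linear}
 (|L|^p)''+p^2|L|^p=p(p-1)(a^2+b^2)|L|^{p-2}.
\end{equation}
By \eqref{eq:Psi}, $\A(|\cos|^p)$ is therefore a positive multiple of the convolution of $\chi$ and $|\cos|^{p-2}$ on $\R/\pi\Z$. Both factors are even and monotone on $(0,\pi/2)$; for $\chi$ this uses $\lambda\ge1$. Writing them as superpositions of indicator functions of arcs, we see that their convolution is also even and monotone on $(0,\pi/2)$. Its extreme values are thus taken at $0$ and $\pi/2$, so
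\begin{equation}\label{eq:extremes}
 \min\A(|\cos|^p)=m_-,\qquad \max\A(|\cos|^p)=m_+ .
\end{equation}

We may assume $b\ne0$. Let $Q$ be the maximum in \eqref{eq:ab}, and consider the profiles
\[
 |\cos|^p-m_-,\qquad m_+-|\cos|^p,\qquad Q|\cos|^p-|L|^p .
\]
Each satisfies $\min\A\phi=0$. If $p=2$, then $h$ is constant, so $h=0$ by \eqref{eq:Psi}. In that case $D(g)=0$ by \eqref{eq:id3} and density.

Let $p\ne2$. For the first two profiles, $h$ is even and strictly monotone on $(0,\pi/2)$. It takes both signs because $\Psi$ has a zero. For the third profile, $h$ has the sign of
\[
 Q-(a^2+b^2)|a+b\tan\vartheta|^{p-2},
\]
which changes exactly twice in a period. So all three profiles are simple, and Theorem~\ref{thm:principle} yields \eqref{eq:two-sided} and \eqref{eq:ab}.

Finally, let $a=0$ and $b=1$. Since $\A(|\sin|^p)(\theta)=\A(|\cos|^p)(\theta+\pi/2)$, and the extremes in \eqref{eq:extremes} are taken at $0$ and $\pi/2$, we get $Q=m_+/m_-$. This is \eqref{eq:riesz}.
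\end{proof}

\section{The unit disk}\label{sec:disk}

If $p=2$ and $G(0)=0$, then $G^2$ has mean zero on every circle, so $\norm u_{2,\alpha}=\norm v_{2,\alpha}$. We therefore assume $p\ne2$. Let $\phi$ be the profile $C_{p,\alpha}^p|\cos|^p-|\sin|^p$, translated so that $\A\phi(0)=0$. Let $I$, $d$ and $E$ be as above. The upper bounds amount to
\begin{equation}\label{eq:goal}
 \int_\D\Phi(G)(1-|\zeta|^2)^\alpha\,dA\ge0 .
\end{equation}
By density, it suffices to consider polynomials $G\not\equiv0$ with a zero of order at least $n$ at the origin. Put $g(z)=G(e^{iz})$, which is admissible.

\subsection{A remainder term}

\begin{lemma}\label{lem:remainder}
For $\gamma>1$,
\begin{equation}\label{eq:schwarz}
 \mu_{\gamma+1}\le\frac{\gamma+1}{np}\,\mu_\gamma .
\end{equation}
If $e\ge0$ is bounded, Borel and zero on $I^c$, then
\begin{equation}\label{eq:remainder}
 \frac\lambda{\nu+1}\int eM_{\nu+1}\le\av{e|E|^2}_\nu^{1/2}\left(\int eM_{\nu+2}\right)^{1/2}.
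\end{equation}
\end{lemma}

\begin{proof}
The integral means of $G(\zeta)/\zeta^n$ increase with the radius. Hence $e^{npy}\int_0^{2\pi}|g(x+iy)|^pdx$ is nonincreasing in $y$. The function
\[
 \Bigl(y-\frac{\gamma-1}{np}\Bigr)y^{\gamma-2}e^{-npy}
\]
has integral zero over $(0,\infty)$ and changes sign once, from minus to plus. Multiplying the two functions and integrating gives $\av1_{\gamma+1}\le\frac{\gamma-1}{np}\av1_\gamma$. Since $p^2\mu_\gamma=\gamma(\gamma-1)\av1_\gamma$ by \eqref{eq:id3}, this is \eqref{eq:schwarz}.

Next, $\operatorname{Re}(\overline ZE)=X+\lambda|Z|^2$. By \eqref{eq:id1} with $\gamma=\nu+1$,
\[
 \av{e\operatorname{Re}(\overline ZE)}_{\nu+1}
 =\Bigl(\lambda-\frac p{\nu+1}\Bigr)\int eM_{\nu+1}
 =\frac\lambda{\nu+1}\int eM_{\nu+1}.
\]
The left side is at most $\av{e\,|E|\,y|Z|}_\nu$, and the Cauchy--Schwarz inequality gives \eqref{eq:remainder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}\textup{(1)}]
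In this proof, implied constants depend only on $p$ and $\alpha$. Let $w=d$ on $I$ and $w=\min\{h,1\}$ on $I^c$. The Cauchy--Schwarz inequality gives
\[
 \int_{I^c}wM_{\nu+1}\le\left(\int_{I^c}hM_\nu\right)^{1/2}\mu_{\nu+2}^{1/2}.
\]
Adding \eqref{eq:remainder} with $e=d$ and using \eqref{eq:decomposition}, we obtain
\[
 \int wM_{\nu+1}\lesssim D(g)^{1/2}\mu_{\nu+2}^{1/2}.
\]
Since $w>0$ a.e., there is $\varepsilon>0$ such that $\{w<\varepsilon\}$ has measure at most $1/(2+2\pi p^2)$. By \eqref{eq:lip}, this set carries at most half of the mass of $M_{\nu+1}$. Hence $\mu_{\nu+1}^2\lesssim D(g)\mu_{\nu+2}$, and \eqref{eq:schwarz} yields
\begin{equation}\label{eq:gain}
 D(g)\gtrsim n\mu_{\nu+1}\gtrsim n\av1_{\nu+1}.
\end{equation}

Under the substitution $\zeta=e^{iz}$,
\[
 (1-|\zeta|^2)^\alpha dA=2^\alpha\omega(y)y^\alpha\,dx\,dy,\qquad
 \omega(y)=\Bigl(\frac{1-e^{-2y}}{2y}\Bigr)^\alpha e^{-2y}.
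\]
We have $|\omega(y)-1|\lesssim y$ for all $y>0$. So the integral in \eqref{eq:goal} differs from $2^\alpha D(g)$ by $O(\av1_{\nu+1})$. By \eqref{eq:gain}, it is nonnegative when $n$ is large enough.

To get \eqref{eq:corrected}, subtract from $G$ its Taylor polynomial of degree $n-1$ and use the triangle inequality.
\end{proof}

\subsection{Area measure and large exponents}

\begin{proof}[Proof of Theorem~\ref{thm:disk}\textup{(2)}]
Now $\nu=2$, $\lambda=p/2$ and $n=1$. We take $p$ large, and implied constants are absolute. The translated profile is $\phi=C_{p,0}^p|\sin|^p-|\cos|^p$. For $|\vartheta|\le\pi/2$ write $t=p\vartheta/\pi$, so that $I=\{|t|<1\}$.

For $|t|\le2$ we have $|\sin\vartheta|^p\asymp|\vartheta|^p$. It follows that $C_{p,0}^p\asymp p\,(p/\pi)^p$. By \eqref{eq:linear}, $h=h_1-h_2$, where $h_1$ increases with $|\vartheta|$ and
\begin{equation}\label{eq:h-size}
 h_1\asymp p^5|t|^{p-2}\quad(|t|\le2),\qquad 0\le h_2\le p^2 .
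\end{equation}

Let $W(y)=y-\frac12(1-e^{-2y})$. Then $W''=2e^{-2y}$ and $W(0)=W'(0)=0$, so
\[
 y^2-y^3\le W\le y^2,\qquad W\gtrsim\frac{y^2}{1+y}.
\]
Define $\widetilde M$ in the same way as $M_\gamma$, with $W(y)$ in place of $y^\gamma$. Then $M_2-M_3\le\widetilde M\le M_2$. Since $\Phi\in C^2$, Green's formula gives
\[
 2\int_\D\Phi(G)\,dA=\int h\widetilde M
 \ge\int_IhM_2-\int_Ih^+M_3+\int_{I^c}h\widetilde M .
\]
Normalize $G$ so that $\mu_3=1$, and suppose that \eqref{eq:goal} fails. By \eqref{eq:decomposition},
\begin{equation}\label{eq:failure}
 2\av{d|E|^2}_2+\int_{I^c}h\widetilde M\le\int_Ih^+M_3 .
\end{equation}
Both terms on the left are nonnegative. By \eqref{eq:schwarz}, $\mu_4\le4/p$ and $\mu_5\le20/p^2$. We shall show that the right side of \eqref{eq:failure} is $O(p^{7/2})$, while the left side is $\gtrsim p^4$.

Put $\eta=p^{-1/2}$, and divide the circle into
\[
 I_0=\{|t|\le1-\eta\},\qquad
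 I_1=\{1-\eta<|t|<1+\eta\},\qquad
 I_2=\{|t|\ge1+\eta\}.
\]
By \eqref{eq:h-size}, the right side of \eqref{eq:failure} is $O(p^5)$, and $h\ge e^{\sqrt p/2}$ on $I_2$. Therefore
\[
 \left(\int_{I_2}M_3\right)^2\lesssim(\mu_4+\mu_5)\int_{I_2}\widetilde M\lesssim p^5e^{-\sqrt p/2}.
\]
In particular, each of the two intervals $1+\eta\le\pm t\le1+2\eta$ contains a point where $M_3\le1$. By \eqref{eq:lip}, $M_3$ has Lipschitz constant at most $2p^2$ in $\vartheta$. Hence $M_3\lesssim p^{1/2}$ on $I_1$. As $|I_1|\lesssim p^{-3/2}$, it follows that
\begin{equation}\label{eq:core}
 \int_{I_0}M_3\ge\frac12 .
\end{equation}
Moreover, \eqref{eq:h-size} shows that $h^+\le1$ on $I_0$ and that $\int_Ih^+d\vartheta\lesssim p^3$. Thus
\[
 \int_Ih^+M_3\lesssim p^{7/2}.
\]

It remains to estimate $d$, which is even. By \eqref{eq:k}, for $0\le\vartheta<\pi/p$,
\[
 d(\vartheta)=\frac2p\int_\vartheta^{\pi/p}
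 \frac{\sin\lambda(s-\vartheta)}{\cos\lambda\vartheta}\,\cos(\lambda s)\,h(s)\,ds .
\]
The quotient lies in $[0,1]$, so $h_2$ contributes at most $2\pi$ in absolute value. Let $\vartheta\in I_0$ and $1-2/p\le ps/\pi\le1-1/p$. Then the quotient is at least $1/2$, by concavity of the sine. Also $\cos\lambda s\ge1/p$ and $h_1(s)\gtrsim p^5$. This range of $s$ has length $\pi/p^2$, so $d\gtrsim p$ on $I_0$.

Apply \eqref{eq:remainder} with $e=1_{I_0}$ and use \eqref{eq:core}. We get
\[
 \av{d|E|^2}_2\gtrsim p\cdot\frac{\lambda^2}{\mu_4}\gtrsim p^4 .
\]
For large $p$ this contradicts \eqref{eq:failure}.
\end{proof}

\section{Sharpness and further remarks}\label{sec:sharp}

\subsection{Power functions}

\begin{proof}[Sharpness in Theorem~\ref{thm:main}]
For $s>1/\lambda$ and $\theta\in\R$, let $g_s(z)=e^{i\theta}(1-iz)^{-s}$. Write $1-iz=re^{-i\beta}$, so that $y=r\cos\beta-1$ and $\arg g_s=\theta+s\beta$. For every continuous profile $\phi$, the substitution $\rho=r\cos\beta$ gives
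\begin{equation}\label{eq:power}
 \int_\Hp\Phi(g_s)y^\alpha\,dx\,dy
 =\int_1^\infty\rho^{1-ps}(\rho-1)^\alpha d\rho
 \int_{-\pi/2}^{\pi/2}\phi(\theta+s\beta)\cos^{ps-2}\beta\,d\beta .
\end{equation}
The first factor is finite because $ps>\nu$, and it does not depend on $\phi$. Hence
\[
 \lim_{s\downarrow1/\lambda}\norm{g_s}_{p,\alpha}^{-p}\int_\Hp\Phi(g_s)y^\alpha\,dx\,dy=\A\phi(\theta).
\]
Apply this to $|\cos|^p$ and $|a\cos+b\sin|^p$, with $\theta$ at the relevant extremum. It shows that no constant in Theorem~\ref{thm:main} can be improved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}\textup{(3)}]
Given $g\in A^p_\alpha(\Hp)$ and $n\ge1$, define $G_\varepsilon(\zeta)=\zeta^ng(z)$, where $\zeta=(1+i\varepsilon z)/(1-i\varepsilon z)$. Then
\[
 (1-|\zeta|^2)^\alpha dA=4^{\alpha+1}\varepsilon^\nu|1-i\varepsilon z|^{-2\nu}y^\alpha\,dx\,dy .
\]
We have $|1-i\varepsilon z|\ge1$, and $\zeta\to1$ for each fixed $z$ as $\varepsilon\downarrow0$. By dominated convergence, the ratio of the norms of the imaginary and real parts of $G_\varepsilon$ tends to the same ratio for $g$. Each $G_\varepsilon$ has a zero of order at least $n$ at the origin. The assertion now follows from the sharpness of \eqref{eq:riesz} in $\Hp$.
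\end{proof}

\subsection{The Hardy-space limit}
Fix $p>1$ and let $\alpha\downarrow-1$. The condition $p\ge\alpha+2$ eventually holds, and the measure in \eqref{eq:average} concentrates at $\beta=\pm\pi/2$. Therefore
\[
 \A\phi(\theta)\longrightarrow\frac12\left(\phi\Bigl(\theta+\frac\pi{2p}\Bigr)+\phi\Bigl(\theta-\frac\pi{2p}\Bigr)\right).
\]
In particular, $C_{p,\alpha}\to\cot(\pi/2p^*)$. The constants in \eqref{eq:two-sided} and \eqref{eq:ab} tend to those of \cite{V,E} and \cite{HKV}, respectively.

\subsection{The range $p<\alpha+2$}\label{sec:below}
Let $1<p<\nu$ and $p\ne2$, and put
\[
 \varrho=\frac{\int_0^{\pi/2}\cos^\nu(\lambda\vartheta)\cos^{p-2}\vartheta\,d\vartheta}
              {\int_0^{\pi/2}\cos^\nu(\lambda\vartheta)\sin^{p-2}\vartheta\,d\vartheta}.
\]
Take $I=(-\pi/2,\pi/2)$ and $\phi=\operatorname{sgn}(p-2)(\varrho|\sin|^p-|\cos|^p)$. By \eqref{eq:linear}, $h$ is even, negative on a central subinterval of $I$ and positive on the rest. The first equation in \eqref{eq:moments} holds by the choice of $\varrho$, and the second by symmetry. Lemma~\ref{lem:decomposition}, applied to $g$ or to $ig$, gives
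\[
 \norm v_{p,\alpha}^p\le\max\{\varrho,1/\varrho\}\,\norm u_{p,\alpha}^p,
 \qquad g\in A^p_\alpha(\Hp).
\]
We do not claim that this bound is sharp. As $p\downarrow1$ it tends to $\sec^\nu(\pi/2\nu)$, which equals $2$ for area measure.

Some restriction on $p$ is necessary in Theorem~\ref{thm:main}. Let $\alpha=0$, $a=0$ and $b=1$. The maximum in \eqref{eq:ab} tends to $1$ as $p\downarrow1$, because \eqref{eq:average} then becomes an average over two full periods. On the other hand, for $g=i(1-iz)^{-3}$ formula \eqref{eq:power} gives
\[
 \frac{\norm v_{1,0}}{\norm u_{1,0}}
 =\frac{\int_0^{\pi/2}|\cos3\beta|\cos\beta\,d\beta}{\int_0^{\pi/2}|\sin3\beta|\cos\beta\,d\beta}
 =\frac{3\sqrt3}5>1 .
\]
By continuity, \eqref{eq:ab} fails for all $p$ sufficiently close to $1$.

\end{document}
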